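\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\del}{del}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Stack-Sorting, Hooks, and B\'ona's Law of Diminishing Returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_t(n)$ be the number of permutations of length $n$ that are sorted by $t$ applications of West's stack-sorting map. B\'ona conjectured that, for each $n$, these numbers are log-concave in $t$. We show that the conjecture is false for every sufficiently large $n$. More precisely, we find the asymptotic behavior of $W_{t-1}(n)W_{t+1}(n)/W_t(n)^2$ when $t=n-\kappa\sqrt n$. The conjectured inequality holds when $\kappa$ is below a constant $\kappa_0\approx 3.004$, and it is reversed when $\kappa$ is above $\kappa_0$. The proof assigns a level to each entry of a permutation and controls these levels by splitting the permutation along hooks into sheltered and unsheltered pieces. We end with some open questions.
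\end{abstract}

\maketitle

\section{Introduction}

In 1990, West \cite{West} began the study of the numbers $W_t(n)$, which count the permutations of $\{1,\ldots,n\}$ that can be sorted by $t$ greedy passes through a stack. For $n=7$ and $t=1,\ldots,6$, they are
\[
429,\ 1938,\ 3494,\ 4476,\ 4920,\ 5040.
\]
The ratios of consecutive terms in this list decrease. B\'ona proposed a ``law of diminishing returns,'' according to which each pass should accomplish less than the one before it. Its concrete form, recorded in \cite[Section 1]{DefantMono}, is the conjecture that
\begin{equation}\label{EqBona}
W_t(n)^2\geq W_{t-1}(n)\,W_{t+1}(n)\qquad\text{whenever }2\leq t\leq n-2.
\end{equation}
The purpose of this article is to disprove this conjecture and to locate a range of values of $t$ throughout which it fails.

By a \emph{permutation} we mean a word whose letters are distinct integers, and $S_n$ is the set of permutations of $\{1,\ldots,n\}$. West's \emph{stack-sorting map} $s$, a variant of an algorithm of Knuth \cite{Knuth}, reads a permutation from left to right. When an entry is read, all smaller entries in the stack are popped to the output, and the new entry is then pushed. The stack is emptied at the end. For example, $s(35241)=32145$. A permutation $\pi$ is \emph{$t$-stack-sortable} if $s^t(\pi)$ is increasing, and the least such $t\geq 0$ is the \emph{depth} of $\pi$. Every element of $S_n$ has depth at most $n-1$.

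The \emph{fertility} of $\pi$ is $|s^{-1}(\pi)|$. Thus, $W_{t+1}(n)/W_t(n)$ is the average fertility of a $t$-stack-sortable permutation in $S_n$, and \eqref{EqBona} asserts that this average never increases with $t$. Defant \cite{DefantMono} took a step toward the conjecture by proving that $|s^{-1}(\pi)|\leq|s^{-1}(s(\pi))|$ for every $\pi$.

We mention only the enumerative results closest to ours; more background can be found in \cite{Bona,BonaSurvey}. Knuth \cite{Knuth} and Zeilberger \cite{Zeilberger} found formulas for $W_1(n)$ and $W_2(n)$, and Defant \cite{DefantCounting} gave a polynomial-time recurrence for $W_3(n)$ (see also \cite{DEG}). At the other end of the range, West \cite{West} showed that
\begin{equation}\label{EqWest}
W_{n-2}(n)=n!-(n-2)!\quad\text{and}\quad W_{n-3}(n)=\frac{(n-3)!}{2}\,(2n^3-6n^2-5n+16),
\end{equation}
and Claesson, Dukes, and Steingr\'imsson \cite{CDS} computed $W_{n-4}(n)$. Defant \cite{DefantMono} bounded the average depth by studying how long a least entry placed at the end of a permutation takes to reach the front. Zhang \cite{Zhang1,Zhang2} encoded this journey in a tableau and proved that the average depth, divided by $n$, converges.

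The conjecture breaks down when $n-t$ has order $\sqrt n$, a scale that none of these results describes. Define
\begin{equation}\label{Eqh}
h(\kappa)=\int_0^\kappa u\,e^{-u(\kappa-u)}\,du.
\end{equation}
We will show that there is a constant $\theta\geq 1$ such that
\[
\frac{W_{t+1}(n)}{W_t(n)}=1+\frac{\theta h(\kappa)+o(1)}{n}
\quad\text{and}\quad
\frac{W_{t-1}(n)W_{t+1}(n)}{W_t(n)^2}=1-\frac{\theta h'(\kappa)+o(1)}{n^{3/2}}
\]
whenever $\kappa=(n-t)/\sqrt n$ is positive and bounded. The function $h$ increases up to a point $\kappa_0\approx 3.004$ and decreases afterward. Hence \eqref{EqBona} is false for all large $n$; for instance, it fails at $t=n-\lceil4\sqrt n\rceil$.

These estimates use a decomposition that we describe in the terminology of Defant, Engen, and Miller \cite{DEM}. They cut a valid hook configuration along its top hook into a sheltered piece and an unsheltered piece, and they read the classes of points lying under the various hooks as a set partition of the heights. We apply a similar decomposition to the permutation being sorted. A small entry near the end can be delayed for nearly $n$ passes only by an entry that we call dominant. An entry can become dominant only if, for each larger entry to its left, the unsheltered points between the two at some stage outnumber the sheltered points. This is rare enough to make $\theta$ finite.

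In Section 2, we define the level of an entry and express the depth in terms of levels. Section 3 introduces hooks and dominant entries and constructs $\theta$. Section 4 contains our main estimate, and Section 5 applies it to B\'ona's conjecture. We finish with some questions in Section 6. The results quoted above are not used in the proofs.

\section{Gaps and Levels}

A permutation $\sigma=\sigma_1\cdots\sigma_N$ has \emph{gaps} $0,1,\ldots,N$, where gap $0$ precedes $\sigma_1$ and gap $g\geq 1$ follows $\sigma_g$. Let $\varphi_\sigma(g)$ be the number of entries in the output just after $\sigma_g$ is pushed onto the stack, and put $\varphi_\sigma(0)=0$. We regard $\varphi_\sigma$ as a map from the gaps of $\sigma$ to the gaps of $s(\sigma)$. It is nondecreasing, and $\varphi_\sigma(g)<g$ for $g\geq 1$. To follow a gap through several passes, set
\[
g^{(0)}=g\quad\text{and}\quad g^{(j+1)}=\varphi_{s^j(\sigma)}\big(g^{(j)}\big).
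\]
Every gap eventually arrives at $0$ and stays there.

\begin{definition}
The \emph{level} of the entry $\sigma_i$, denoted $\lev_\sigma(\sigma_i)$, is the least $j$ such that $(i-1)^{(j)}=i^{(j)}$.
\end{definition}

Gaps never cross, and gaps that have met stay together. Therefore, for $g\leq i$,
\begin{equation}\label{EqMeet}
g^{(j)}=i^{(j)}\quad\text{if and only if}\quad j\geq\max\{\lev_\sigma(\sigma_{g+1}),\ldots,\lev_\sigma(\sigma_i)\},
\end{equation}
where the maximum of the empty set is $0$. The first part of the next lemma is standard. The second part lets us compute levels without running the stack.

\begin{lemma}\label{LemInsert}
Let $x$ be smaller than every entry of $\sigma$, and let $\sigma'$ be obtained by inserting $x$ into gap $g$ of $\sigma$.
\begin{enumerate}[(a)]
\item For every $j\geq 0$, the permutation $s^j(\sigma')$ is obtained by inserting $x$ into gap $g^{(j)}$ of $s^j(\sigma)$.
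\item The level of $x$ is $1$, and the entries to the left of $x$ keep their levels. For $i>g$, the level of $\sigma_i$ rises by $1$ if, in $\sigma$, it exceeds the levels of all of $\sigma_{g+1},\ldots,\sigma_{i-1}$. Otherwise, it does not change.
\end{enumerate}
\end{lemma}

\begin{proof}
When we apply $s$ to $\sigma'$, the entry $x$ is pushed without causing a pop, and it is the next entry to be popped. All other moves are the same as for $\sigma$. This proves (a) for $j=1$, and the general case follows by iteration.

A gap of $s^j(\sigma')$ is determined by the gap of $s^j(\sigma)$ that contains it and by the side of $x$ on which it lies. The previous paragraph shows that $\varphi_{\sigma'}$ sends a gap contained in gap $i$ of $\sigma$ to a gap contained in gap $\varphi_\sigma(i)$ of $s(\sigma)$. This image lies to the right of $x$ exactly when $i>g$. After $j\geq 1$ passes, the gap is therefore contained in $i^{(j)}$, and it lies to the right of $x$ exactly when $i^{(j-1)}>g^{(j-1)}$. In particular, a gap with $i\leq g$ lies to the left of $x$ after every pass. This proves the claims about $x$ and the entries to its left.

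Now let $i>g$ and $d=\lev_\sigma(\sigma_i)$. Write $M_i$ for the maximum in \eqref{EqMeet}, so that $M_g=0$. After $j\geq 1$ passes, the gap following $\sigma_i$ lies to the right of $x$ if and only if $j\leq M_i$. The gap preceding $\sigma_i$ does so if and only if $j\leq M_{i-1}$. Hence, these two gaps coincide if and only if $j\geq d$ and $j\notin(M_{i-1},M_i]$. If $d\leq M_{i-1}$, this interval is empty, and the least such $j$ is $d$. Otherwise, $M_i=d$, and the least such $j$ is $d+1$.
\end{proof}

Let $\pi^{>x}$ be the subword of $\pi$ formed by the entries greater than $x$. We \emph{grow} $\pi$ by inserting its entries one at a time from largest to smallest, and we call the words $\pi^{>x}$ the \emph{stages}. Zhang \cite{Zhang2} builds his tableaux in the same order. By Lemma~\ref{LemInsert}, the level of an entry $b$ starts at $1$, and it rises by $0$ or $1$ each time an entry is inserted to the left of $b$. Thus, the level of $b$ is at most one more than the number of smaller entries to its left. The lemma also shows that this level depends only on the relative order of $b$ and the entries to its left.

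\begin{definition}
Let $b$ be an entry of $\pi$, and let $v(b)$ be the smallest entry to its right. If $v(b)$ exists and is less than $b$, then the \emph{delay} $\del(b)$ is the level of $b$ in $\pi^{>v(b)}$. Otherwise, $\del(b)=0$.
\end{definition}

\begin{proposition}\label{PropDepth}
The depth of a permutation is the largest delay of any of its entries.
\end{proposition}

\begin{proof}
Suppose the entry $x$ of $\pi$ is inserted into gap $g$ of $\pi^{>x}$. By Lemma~\ref{LemInsert}(a), deleting the entries smaller than $x$ commutes with $s$, and exactly $g^{(t)}$ larger entries precede $x$ in $s^t(\pi)$. By \eqref{EqMeet}, we have $g^{(t)}=0$ if and only if the first $g$ entries of $\pi^{>x}$ all have level at most $t$. Hence, the depth of $\pi$ is the maximum of $\lev_{\pi^{>x}}(b)$ over all pairs such that $b>x$ and $b$ precedes $x$. Levels never decrease as $\pi$ grows, so the best choice of $x$ for a given $b$ is $v(b)$.
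\end{proof}

\begin{example}
The stages of $35241$ and their sequences of levels are
\[
\begin{array}{ccccc}
5&54&354&3524&35241\\
(1)&(1,1)&(1,2,1)&(1,2,1,2)&(1,2,1,2,1).
\end{array}
\]
The entries $5$ and $4$ have the largest delay, which is $2$. Accordingly, $s^2(35241)=12345$.
\end{example}

\section{Hooks and Dominant Entries}

We say an entry is \emph{dominant} if its level exceeds the level of every entry to its left. The \emph{lag} of the entry $\sigma_i$ is $i-\lev_\sigma(\sigma_i)$. The lag is at least the number of larger entries to the left of $\sigma_i$.

\begin{lemma}\label{LemDominant}
Let $b$ be an entry of a growing permutation.
\begin{enumerate}[(a)]
\item An insertion to the right of $b$ changes neither its level nor its lag. An insertion to its left raises exactly one of the two by $1$. Once $b$ is dominant, it remains dominant and its lag never changes.
\item If the level of $b$ exceeds its lag, then $b$ is dominant.
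\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{LemInsert}(b): an insertion to the left of a dominant entry raises its level by $1$ and raises no level by more than $1$.

For (b), we claim that if $b$ has level $d$, then it is immediately preceded by $d-1$ entries of level less than $d$. This is vacuous when $b$ is inserted. At a later stage, let $Q$ be the longest run of entries of level less than $d$ that immediately precedes $b$. If the next entry is inserted inside $Q$ or at one of its ends, then the level of $b$ becomes $d+1$, while the new entry and the entries of $Q$ have levels at most $d$. If it is inserted farther left, then the entry just before $Q$ has level at least $d$, so the levels of $b$ and the entries of $Q$ do not change. An insertion to the right of $b$ has no effect. This proves the claim.

Now suppose $b$ has position $i$ and level $d$ and is not dominant. By the claim, an entry in some position $i'\leq i-d$ has level at least $d$. No level exceeds its position, so $d\leq i'\leq i-d$. Thus, the lag of $b$ is at least its level.
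\end{proof}

We next need to know that an entry inserted late seldom becomes dominant. For this, we use a decomposition resembling the one in \cite[Section 5]{DEM}. Say an entry $a$ \emph{shelters} the entries in the longest run of smaller entries immediately preceding it. In the plot of the permutation, we picture a \emph{hook} whose northeast endpoint is $a$ and whose horizontal part passes over exactly these entries. The \emph{top hook} is the hook of the largest entry $m$. If $\sigma=LmR$, then $L$ is the \emph{sheltered piece} and $R$ is the \emph{unsheltered piece}. Repeating this decomposition inside the unsheltered piece partitions the entries into classes, each consisting of a right-to-left maximum and the entries it shelters. The next lemma compares the rates at which these classes grow.

\begin{lemma}\label{LemShelter}
Let $a$ be an entry of a growing permutation.
\begin{enumerate}[(a)]
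\item The level of $a$ exceeds the level of each entry that it shelters. It also exceeds the number of entries that it shelters.
\item Let $b<a$ lie to the right of $a$. If $b$ becomes dominant, then at some stage the entries that are smaller than $b$ and lie between $a$ and $b$ outnumber the entries sheltered by $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims in (a) hold when $a$ is inserted. Suppose they hold at some stage. If the next entry is sheltered by $a$, then all entries between it and $a$ have lower levels than $a$. Hence the level of $a$ rises, and both claims persist. Suppose the next entry is inserted farther left and raises the level of a sheltered entry $c$. The entries between the new entry and $c$ then have lower levels than $c$, and therefore lower levels than $a$. It follows that the level of $a$ rises as well. This proves (a).

For (b), consider the first stage at which the level of $b$ exceeds that of $a$. Up to this point, no insertion to the left of $a$ has raised the level of $b$. Therefore, if $r$ entries have been inserted between $a$ and $b$ since $b$ appeared, then $b$ has level at most $r+1$. If $a$ shelters $q$ entries, then its level is at least $q+1$ by (a). Thus, $r>q$.
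\end{proof}

Although we will not need it, there is a description of levels that uses only hooks. Suppose $c$ is the largest entry sheltered by $a$ in $\sigma$. Then $c$ is the left child of $a$ in the decreasing binary plane tree of $\sigma$. When $s(\sigma)$ has fertility $1$, these left edges are the hooks of its valid hook configuration \cite[Section 4]{DEM}. The entries popped by $a$ form an increasing run of $s(\sigma)$ ending in $c$, so \eqref{EqMeet} and Lemma~\ref{LemShelter}(a) give $\lev_\sigma(a)=1+\lev_{s(\sigma)}(c)$. A level therefore counts the entries in a chain of hooks, one hook for each pass. Similar chains form the rows of Zhang's tableaux \cite{Zhang1}.

We now grow a random permutation forever. Fix $m\geq 1$, and let $Y_1,Y_2,\ldots$ be independent and uniformly distributed on $(0,1)$. Insert entries in decreasing order, placing the first $m-1$ of them at the horizontal coordinates $-Y_1,\ldots,-Y_{m-1}$. Place the next entry, which we call $b$, at $0$. Place the remaining entries at $-Y_m,-Y_{m+1},\ldots$. The stage of length $N\geq m$ has the relative order of a uniformly random element of $S_N$ whose last entry is its $m^{\text{th}}$ largest. Let $p_m$ be the probability that $b$ eventually becomes dominant.

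\begin{theorem}\label{ThmRare}
We have $p_m=O(m^{-21/20})$.
\end{theorem}

\begin{proof}
Let $Z_0=1$, and let $Z_1>Z_2>\cdots$ be the successive minima of the sequence $Y_1,Y_2,\ldots$. The ratios $Z_i/Z_{i-1}$ are independent and uniform on $(0,1)$. The entry at $-Z_1$ is the northeast endpoint of the top hook as long as it precedes $b$ in the order of insertion, and the subsequent minima inserted before $b$ give the top hooks of the successive unsheltered pieces. We stop at the first hook that is much wider than its unsheltered piece. To be precise, let $I$ be the least index with $Z_I\leq\frac25Z_{I-1}$, and put $Z=Z_{I-1}$. Then
\begin{equation}\label{EqMoment}
\EE\big[Z^{-11/10}\big]=\frac25\sum_{i\geq 0}\left(\int_{2/5}^1u^{-11/10}\,du\right)^{i}<\infty.
\end{equation}
Indeed, the integral equals $10\big((5/2)^{1/10}-1\big)$, which is less than $1$ because $(11/10)^{10}>5/2$.

Let $H$ be the number of indices $j<m$ with $\frac25Z<Y_j<Z$. The first term of $Y_1,Y_2,\ldots$ that is less than $Z$ is $Z_I$, so $H=0$ unless $Z_I$ is among $Y_1,\ldots,Y_{m-1}$. In particular, these $m-1$ variables determine $H$. Condition on them, and suppose $H\geq 1$. The entry $a$ at $-Z_I$ is larger than $b$. It shelters exactly the entries with coordinates in $(-Z,-Z_I)$, and at least $H$ of these are present when $b$ is inserted. Each later entry lands between $a$ and $b$ with probability $Z_I$, and it is sheltered by $a$ with probability $Z-Z_I\geq\frac32Z_I$. By Lemma~\ref{LemShelter}(b), the entry $b$ can become dominant only if insertions of the first kind at some point lead those of the second kind by more than $H$. By the gambler's ruin formula, this has probability at most $(2/3)^H$. Consequently,
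\[
p_m\leq\EE\big[(2/3)^H\big].
\]

Divide $(0,1)$ into $q=\lceil m^{21/22}\rceil$ intervals of equal length. If $Z\geq 4/q$, then $(\frac25Z,Z)$ contains one of these intervals. If $H'$ counts the variables $Y_1,\ldots,Y_{m-1}$ in a fixed such interval, then $\EE[(2/3)^{H'}]=(1-\frac1{3q})^{m-1}$. Applying Markov's inequality to \eqref{EqMoment}, we obtain
\[
p_m\leq\PP(Z<4/q)+q\left(1-\frac{1}{3q}\right)^{m-1}=O(q^{-11/10})+O\big(qe^{-(m-1)/(3q)}\big)=O(m^{-21/20}).\qedhere
\]
\end{proof}

Let $p_{m,\ell}$ be the probability that $b$ becomes dominant with lag $\ell$. Since $b$ has lag $m-1$ when it is inserted, $p_{m,\ell}=0$ for $m>\ell+1$. Define
\[
\theta_\ell=\sum_{m\geq 1}p_{m,\ell}\quad\text{and}\quad\theta=\sum_{\ell\geq 0}\theta_\ell=\sum_{m\geq 1}p_m.
\]
Theorem~\ref{ThmRare} tells us that $\theta$ is finite.

\begin{lemma}\label{LemLag}
If $N\geq 2\ell+1$, then exactly $\theta_\ell(N-1)!$ permutations in $S_N$ have a last entry with lag $\ell$.
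\end{lemma}

\begin{proof}
Consider the random process at the stage of length $N\geq m$. If the lag of $b$ is at most $\ell$, then its level is at least $N-\ell>\ell$. By Lemma~\ref{LemDominant}, the entry $b$ is then dominant, and its lag is final. Since lags never decrease, $b$ has lag $\ell$ at this stage if and only if it eventually becomes dominant with lag $\ell$. Hence, the desired number is $\sum_{m=1}^Np_{m,\ell}(N-1)!=\theta_\ell(N-1)!$.
\end{proof}

Taking $N=1$ shows that $\theta_0=1$, so $\theta\geq 1$. The only element of $S_3$ whose last entry has lag $1$ is $312$, so $\theta_1=\frac12$.

\section{The Main Estimate}

Throughout this section, $\pi$ is a uniformly random element of $S_n$. Let
\[
P_n(t)=\frac{W_t(n)-W_{t-1}(n)}{n!}
\]
be the probability that $\pi$ has depth $t$, and let $X_t$ be the number of entries of $\pi$ with delay $t$. We will compute $\EE[X_t]$ exactly and then compare it with $P_n(t)$. Put
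\[
w(j,v)=\frac{1}{n-j}\binom{n-v}{j-1}\Big/\binom nj
\quad\text{and}\quad
T(r)=\sum_{j=1}^rw(j,r+1-j),
\]
so that $T(0)=0$.

\begin{proposition}\label{PropMean}
If $0\leq k\leq n/2$, then
\[
\EE[X_{n-k}]=\sum_{\ell=0}^{k-1}\theta_\ell\,T(k-\ell).
\]
\end{proposition}

\begin{proof}
Let $t=n-k$, and consider the entry $b=\pi_{n-j}$ for some $j\geq 1$. The smallest of the last $j$ entries equals $v$ with probability $\binom{n-v}{j-1}/\binom nj$. Condition on this event. Exactly $N=n-j-v+1$ of the first $n-j$ entries exceed $v$, and $b$ is one of them with probability $N/(n-j)$. Given that it is, these $N$ entries are in uniformly random relative order, and $b$ is the last of them.

We have $\del(b)=t$ if and only if the lag of $b$ in this word is $\ell=N-t=k+1-j-v$. This requires $0\leq\ell\leq k-1$, in which case $N=t+\ell\geq 2\ell+1$. By Lemma~\ref{LemLag}, the conditional probability is $\theta_\ell/N$. The pair $(j,v)$ therefore contributes $\theta_\ell w(j,v)$. Summing over all pairs completes the proof.
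\end{proof}

\begin{example}
For $k=2$, Proposition~\ref{PropMean} gives $n!\,\EE[X_{n-2}]=(n-3)!\,(\frac72n-5)$. West's formulas \eqref{EqWest} give $n!\,P_n(n-2)=(n-3)!\,(\frac72n-6)$. The difference is accounted for by the $(n-3)!$ permutations whose last three entries are $n-1$, $n$, and $1$. In each of them, the entry $n-1$ has delay $n-2$, but the depth is $n-1$.
\end{example}

For the rest of this section, fix $C>0$ and let $K=\lceil C\sqrt n\rceil$. We assume that $n$ is large, and implied constants may depend on $C$. Recall the function $h$ from \eqref{Eqh}.

\begin{lemma}\label{LemMain}
Uniformly for $1\leq k\leq K$, we have
\[
\EE[X_{n-k}]-\EE[X_{n-k+1}]=\big(\theta h'(k/\sqrt n)+o(1)\big)n^{-3/2}.
\]
\end{lemma}

\begin{proof}
For $1\leq j,v\leq K$, we have
\[
w(j,v)=\frac{j}{n(n-j)}\prod_{i=1}^{j-1}\left(1-\frac{v-1}{n-i}\right)=\frac{j}{n^2}\,e^{-jv/n}\big(1+O(n^{-1/2})\big)
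\]
and $w(j,v+1)=\big(1-\frac{j-1}{n-v}\big)w(j,v)$. Let $1\leq r\leq K$ and $\rho=r/\sqrt n$. Comparing a Riemann sum with its integral, we find that
\begin{align*}
T(r)-T(r-1)&=w(r,1)-\sum_{j=1}^{r-1}\frac{j-1}{n-r+j}\,w(j,r-j)\\
&=n^{-3/2}\left(\rho-\int_0^\rho u^2e^{-u(\rho-u)}\,du\right)+O(n^{-2})
=n^{-3/2}h'(\rho)+O(n^{-2}).
\end{align*}
Extend $h'$ by $0$ to the negative numbers. Since $h'(0)=0$, the extension is bounded and Lipschitz on $(-\infty,C+1]$. By Proposition~\ref{PropMean} and the finiteness of $\theta$,
\[
\EE[X_{n-k}]-\EE[X_{n-k+1}]=n^{-3/2}\sum_{\ell\geq 0}\theta_\ell\,h'\!\left(\frac{k-\ell}{\sqrt n}\right)+O(n^{-2}).
\]
The last sum differs from $\theta h'(k/\sqrt n)$ by $O\big(\sum_{\ell}\theta_\ell\min\{1,\ell/\sqrt n\}\big)$, which tends to $0$ by dominated convergence.
\end{proof}

It remains to handle permutations in which several entries have large delays. We must show that their contribution is small and also that it varies slowly with $t$. To this end, let
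\[
A=2K+1,\qquad B=3K+1,\qquad J=\lceil\log n\rceil.
\]
Call the $A$ largest entries of $\pi$ \emph{large}, the $K$ smallest entries \emph{small}, and the other entries \emph{medium}. Let $\tau$ be the subword of large entries, and let $\omega$ be the subword of large and small entries. Thus, $\omega$ has length $B$. Let $R$ be the set of entries that are dominant in $\tau$, occupy one of the last $J$ positions of $\tau$, and have a small entry to their right. This set is determined by $\omega$.

\begin{lemma}\label{LemCapture}
With probability $1-O(n^{-10})$, every entry with delay at least $n-K$ belongs to $R$.
\end{lemma}

\begin{proof}
Suppose $\del(b)\geq n-K$. The delay is at most $b$, at most $n-v(b)$, and at most the position of $b$. Therefore, $b$ is large, $v(b)$ is small, and $b$ occupies one of the last $K+1$ positions of $\pi$. Only $n-A$ entries are inserted after the stage $\tau$, so the level of $b$ in $\tau$ is at least $A-K=K+1$. Its lag in $\tau$ is then at most $K$, so $b$ is dominant in $\tau$ by Lemma~\ref{LemDominant}(b).

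It follows that $b\in R$ unless at least $J$ of the last $K+1$ entries of $\pi$ are large. Since $(K+1)A/n$ is bounded, this exceptional event has probability at most
\[
\binom{K+1}{J}\left(\frac An\right)^J\leq\frac1{J!}\left(\frac{(K+1)A}{n}\right)^J=O(n^{-10}).\qedhere
\]
\end{proof}

\begin{lemma}\label{LemTwo}
We have $\PP(|R|\geq 2)=O(n^{-1/2-1/100}\log n)$.
\end{lemma}

\begin{proof}
Define the \emph{rank} of $\tau_i$ to be the number of indices $i'\leq i$ with $\tau_{i'}\geq\tau_i$. The relative order of $\tau$ is uniformly random. Hence, the ranks are independent, and the rank of $\tau_i$ is uniform on $\{1,\ldots,i\}$. Because a dominant entry remains dominant, the probability that $\tau_i$ has rank $m$ and is dominant is at most $p_m/i$.

Let $M=\lceil n^{1/5}\rceil$. If $|R|\geq 2$, then among the last $J$ entries of $\tau$ there is either a dominant entry of rank greater than $M$ or a pair of entries of rank at most $M$. By Theorem~\ref{ThmRare},
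\[
\PP(|R|\geq 2)\leq\frac{J}{A-J}\sum_{m>M}p_m+\left(\frac{JM}{A-J}\right)^2=O\big(Jn^{-1/2}M^{-1/20}\big)+O\big(J^2n^{-3/5}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{LemSmooth}
Condition on $\omega$. Let $S$ be a nonempty subset of $R$, and let $D_S=\max_{b\in S}\del(b)$. For every integer $t$, we have
\[
\big|\PP(D_S=t+1\mid\omega)-\PP(D_S=t\mid\omega)\big|\leq\frac{B(B-1)}{n(n-1)}.
\]
\end{lemma}

\begin{proof}
Let $z_g$ be the number of medium entries in gap $g$ of $\omega$. Given $\omega$, the tuple $(z_0,\ldots,z_B)$ is uniformly distributed over the $\binom nB$ weak compositions of $n-B$ into $B+1$ parts.

Suppose $b\in R$ has position $i$ in $\omega$. The entry $v(b)$ is small and is determined by $\omega$. Since $b$ is dominant in $\tau$, each later insertion to its left raises its level. Thus,
\[
\del(b)=c_b+z_0+\cdots+z_{i-1},
\]
where $c_b$ is $\lev_\tau(b)$ plus the number of small entries that precede $b$ and exceed $v(b)$. The number $c_b$ depends only on $\omega$. The definition of $R$ ensures that $2\leq i\leq B-1$, so the displayed sum includes $z_0$ and $z_1$ and omits $z_{B-1}$ and $z_B$.

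Fix $z_2,\ldots,z_{B-2}$, and let $U\geq 0$ be the resulting value of $z_0+z_1+z_{B-1}+z_B$. Then $D_S$ equals $z_0+z_1$ plus a constant. The number of ways to choose the four remaining parts with $z_0+z_1=u$ is $(u+1)(U-u+1)$ if $0\leq u\leq U$, and it is $0$ otherwise. These counts differ by at most $U+1$ at consecutive values of $u$. Now, $U+1$ is also the number of ways to choose the four parts with $z_{B-1}=z_B=0$. Summing over $z_2,\ldots,z_{B-2}$, we see that the numbers of compositions with $D_S=t$ and with $D_S=t+1$ differ by at most $\binom{n-2}{B-2}$. Dividing by $\binom nB$ gives the result.
\end{proof}

We can now prove our main estimate.

\begin{theorem}\label{ThmMain}
Fix $C>0$. As $n\to\infty$, we have
\[
P_n(n-k)-P_n(n-k+1)=\big(\theta h'(k/\sqrt n)+o(1)\big)n^{-3/2}
\]
uniformly for $1\leq k\leq C\sqrt n$.
\end{theorem}

\begin{proof}
Put $\delta_t(\omega)=0$ if $|R|\leq 1$, and put
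\[
\delta_t(\omega)=\PP(D_R=t\mid\omega)-\sum_{b\in R}\PP(D_{\{b\}}=t\mid\omega)
\]
otherwise. Let $t\geq n-K$. On the event in Lemma~\ref{LemCapture}, the variable $X_t$ counts the elements of $R$ with delay $t$. By Proposition~\ref{PropDepth}, on the same event $\pi$ has depth $t$ if and only if $R\neq\emptyset$ and $D_R=t$. Since $X_t\leq n$, it follows that
\[
P_n(t)-\EE[X_t]=\EE[\delta_t(\omega)]+O(n^{-9}).
\]
We have $|R|\leq J$ and $B^2=O(n)$, so Lemmas~\ref{LemSmooth} and~\ref{LemTwo} give
\[
\big|\EE[\delta_{t+1}(\omega)]-\EE[\delta_t(\omega)]\big|\leq(J+1)\frac{B(B-1)}{n(n-1)}\,\PP(|R|\geq 2)=O\big(n^{-3/2-1/100}\log^2n\big).
\]
Therefore, $P_n(t)-P_n(t+1)=\EE[X_t]-\EE[X_{t+1}]+o(n^{-3/2})$ uniformly for $t\geq n-K$. The theorem now follows from Lemma~\ref{LemMain}.
\end{proof}

\section{Average Fertilities}

Theorem~\ref{ThmMain} concerns second differences of $W_t(n)$ with respect to $t$. Summing it yields the formulas announced in the introduction.

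\begin{corollary}\label{CorRatios}
Fix $C>0$, and write $\kappa=(n-t)/\sqrt n$. As $n\to\infty$, the following estimates hold uniformly for all integers $t$ with $0<\kappa\leq C$:
\begin{align}
\frac{W_t(n)}{n!}&=1-\frac1{\sqrt n}\left(\theta\int_0^\kappa h(u)\,du+o(1)\right),\label{EqTail}\\
\frac{W_{t+1}(n)}{W_t(n)}&=1+\frac{\theta h(\kappa)+o(1)}{n},\label{EqFertility}\\
\frac{W_{t-1}(n)W_{t+1}(n)}{W_t(n)^2}&=1-\frac{\theta h'(\kappa)+o(1)}{n^{3/2}}.\label{EqSecond}
\end{align}
\end{corollary}

\begin{proof}
We have $P_n(n)=0$ and $h(0)=0$, so summing the estimate in Theorem~\ref{ThmMain} gives $P_n(t)=(\theta h(\kappa)+o(1))/n$. Summing once more gives \eqref{EqTail}. In particular, $\Phi=W_t(n)/n!$ tends to $1$. Equation \eqref{EqFertility} follows because $W_{t+1}(n)/W_t(n)=1+P_n(t+1)/\Phi$. Finally,
\[
\frac{W_{t-1}(n)W_{t+1}(n)}{W_t(n)^2}=1-\frac{P_n(t)-P_n(t+1)}{\Phi}-\frac{P_n(t)P_n(t+1)}{\Phi^2}.
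\]
The last term is $O(n^{-2})$, so Theorem~\ref{ThmMain} yields \eqref{EqSecond}.
\end{proof}

Everything now depends on the sign of $h'$.

\begin{lemma}\label{LemDawson}
There is a number $\kappa_0\in(0,4)$ such that $h'(\kappa)>0$ for $0<\kappa<\kappa_0$ and $h'(\kappa)<0$ for $\kappa>\kappa_0$.
\end{lemma}

\begin{proof}
Let $F(x)=e^{-x^2}\int_0^xe^{y^2}\,dy$ be Dawson's integral, which satisfies $F'=1-2xF$. The substitution $u\mapsto\kappa-u$ in \eqref{Eqh} shows that
\[
h(\kappa)=\frac\kappa2\int_0^\kappa e^{-u(\kappa-u)}\,du=\kappa F(\kappa/2).
\]
Writing $x=\kappa/2$, we obtain $h'(\kappa)=x-(2x^2-1)F(x)$. This is positive for $0<x\leq1/\sqrt2$. For $x>1/\sqrt2$, its sign is opposite to that of
\[
\psi(x)=\int_0^xe^{y^2}\,dy-\frac{xe^{x^2}}{2x^2-1}.
\]
We have $\psi'(x)=2e^{x^2}/(2x^2-1)^2>0$, and $\psi(x)\to-\infty$ as $x$ decreases to $1/\sqrt2$. The first seven terms of the series $\int_0^2e^{y^2}\,dy=\sum_{j\geq0}\frac{2^{2j+1}}{j!\,(2j+1)}$ add up to more than $15.7$, while $2e^4/7<15.6$. Hence $\psi(2)>0$, so $\psi$ changes sign exactly once, at a point less than $2$.
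\end{proof}

Since $h'(\kappa)=-\frac12F''(\kappa/2)$, the number $\kappa_0/2$ is the positive inflection point of Dawson's integral. Numerically, $\kappa_0\approx3.004$ and $h(\kappa_0)\approx1.285$, whereas $h(\kappa)\to1$ as $\kappa\to\infty$.

\begin{theorem}\label{ThmBona}
Fix real numbers $0<\alpha<\beta$. For all sufficiently large $n$ and all integers $t$ with $n-\beta\sqrt n\leq t\leq n-\alpha\sqrt n$, we have
\begin{align*}
W_t(n)^2&>W_{t-1}(n)W_{t+1}(n)\quad\text{if }\beta<\kappa_0,\\
W_t(n)^2&<W_{t-1}(n)W_{t+1}(n)\quad\text{if }\alpha>\kappa_0.
\end{align*}
In particular, for every sufficiently large $n$, B\'ona's inequality \eqref{EqBona} fails at $t=n-\lceil4\sqrt n\rceil$. The number of values of $t$ at which it fails, divided by $\sqrt n$, tends to infinity.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemDawson}, the continuous function $h'$ is bounded away from $0$ on $[\alpha,\beta]$. It is positive in the first case and negative in the second. Since $\theta\geq1$, both inequalities follow from \eqref{EqSecond}. For the last two claims, take $\alpha=4$ and let $\beta$ be arbitrarily large.
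\end{proof}

\section{Future Work}

Our proof does not identify the smallest $n$ for which \eqref{EqBona} fails, and it would be interesting to find it. The exact formula in Proposition~\ref{PropMean} may be a useful starting point for a computation.

We also do not know how far the failure extends. As $\kappa\to\infty$, we have $h'(\kappa)\sim-4/\kappa^3$, so the main term in \eqref{EqSecond} becomes comparable to $n^{-2}$ when $n-t$ has order $n^{2/3}$. This suggests, but does not prove, that \eqref{EqBona} fails throughout the range $\sqrt n\ll n-t\ll n^{2/3}$. Does the law of diminishing returns hold for $t\leq cn$ when $c$ is a sufficiently small positive constant?

Theorem~\ref{ThmMain} shows that, within a window of width $C\sqrt n$ with $C>\kappa_0$, the most likely depth is $n-(\kappa_0+o(1))\sqrt n$. We wonder whether this is the most likely depth overall, and whether the sequence $(P_n(t))_{t}$ is unimodal.

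Finally, Lemma~\ref{LemLag} shows that $(2\ell)!\,\theta_\ell$ counts the permutations in $S_{2\ell+1}$ whose last entry has level $\ell+1$. A formula or an efficient recurrence for these numbers could help to determine the constant $\theta$.

\end{document}
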